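\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\su}{\subset}
\newcommand{\sk}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[The optimal number of test sets]{The optimal number of test sets for intervals, balls and homothetic copies}
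\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Measurable sets $T_1,\dots,T_n$ reconstruct a member $A$ of a family of subsets of $\R^d$ if the Lebesgue measures of the sets $A\cap T_i$ determine $A$. We find the least possible $n$ for the basic families considered by Elekes, Keleti and M\'ath\'e.

An interval of the line needs exactly $3$ test sets, and a ball in $\R^d$ $(d\ge2)$ needs exactly $d+1$. More generally, if $d\ge3$ and $E\su\R^d$ is an arbitrary bounded measurable set of positive measure, then exactly $d+1$ test sets are needed for the homothetic copies $rE+x$ $(r>0,\ x\in\R^d)$. In the plane the same holds if $E$ has finite perimeter, and it holds for every $E$ if only $r\ge1$ is allowed; four test sets always suffice.

The test sets come from a map into the vertices of a cube whose averages are injective at every scale. We construct such maps by convex integration. For irregular $E$ we also use partial colourings from discrepancy theory.
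\end{abstract}

\maketitle

\section{Introduction}

How many volume measurements does it take to identify a geometric object? Elekes, Keleti and M\'ath\'e \cite{EKM} studied the following form of this question. Lebesgue measure is denoted by $\la$.

\begin{defi}
A member of a family $\mathcal A$ of subsets of $\R^d$ of finite measure \emph{can be reconstructed using $n$ test sets} if, for suitable measurable sets $T_1,\dots,T_n$, the map $A\mapsto(\la(A\cap T_1),\dots,\la(A\cap T_n))$ is injective on $\mathcal A$.
\end{defi}

The natural guess is that one test set is needed for each parameter. Fewer cannot suffice, by invariance of domain. In particular, the \emph{homothetic copies} $rE+x$ $(r>0,\ x\in\R^d)$ of a bounded set $E$ of positive measure require at least $d+1$ test sets. It is proved in \cite{EKM} that $d+1$ are enough for the copies with $r\ge1$ if $d\ge4$, and also if $d\ge2$ and $E$ is convex or a polytope. On the other hand, the guess is false for intervals of the line, which cannot be reconstructed using two test sets. When arbitrarily small copies are allowed, the upper bounds of \cite{EKM} come from a random construction that spends $2k+1$ test sets on $k$ parameters and needs some regularity of the boundary. It gives $5$ for intervals and $2d+3$ for balls.

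Section 8 of \cite{EKM} asks for the exact number for intervals, whether $d+1$ test sets suffice for balls, whether the result on copies with $r\ge1$ holds for all $E$ when $d=2,3$, and whether the condition $r\ge1$ can be dropped. We know of no later progress on these questions.

We prove that the answer for intervals is $3$ (Theorem~\ref{t:interval}), and that the answer for balls is $d+1$ for every $d\ge2$ (Corollary~\ref{c:ball}). Our main result is that for $d\ge3$ the natural guess is correct without any hypothesis: \emph{a homothetic copy of an arbitrary bounded measurable set of positive measure can be reconstructed using $d+1$ test sets} (Theorem~\ref{t:main}). In the plane we prove this for sets of finite perimeter (Theorem~\ref{t:bv}). For an arbitrary planar set we show that three test sets suffice for the copies with $r\ge1$, and four for all copies (Theorems~\ref{t:three} and~\ref{t:four}). All these numbers are optimal, except possibly the last one.

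As in \cite{EKM}, one test set is $\R^d$, which determines $r$. The others are encoded by a map $g\colon\R^d\to\{-1,1\}^n$, and we need the average of $g$ over $rE+x$ to be an injective function of $x$ for every $r>0$. For small $r$ this average is close to one of finitely many points on most of the space. Moreover, if $n=d$, then invariance of domain shows that no coordinate of $g$ is constant on a ball. So the unions of parallel layers used in \cite{EKM} cannot work.

We start from a smooth map into $(-1,1)^n$ and push it towards the vertices of the cube, one coordinate at a time. The first idea is to add to a coordinate $v$ an oscillating function \emph{of the remaining coordinates} $u$. This amounts to composing $g$ with a homeomorphism of the cube, so $g$ stays injective. Averaging does not commute with the composition and produces an error at each scale $r$. The second idea is that it is enough for this error to be \emph{bounded}. Indeed, oscillations of very different frequencies produce their errors at different scales, so a large oscillation with a small error at all scales can be assembled from many small ones.

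For intervals the required bound is trivial, and for sets of finite perimeter it is an integration by parts. For general $E$ we choose the oscillation by the partial colouring lemma of Lovett and Meka \cite{LM}, a descendant of Spencer's theorem \cite{Sp}. This works directly if $d\ge4$. Dimension three is critical, and there we also have to study the directions in which the Fourier transform of $\chi_E$ is concentrated.

Some general tools are borrowed. The Baire category argument of Lemma~\ref{l:baire} is the one used for differential inclusions by Kirchheim \cite{Ki} and by De~Lellis and Sz\'ekelyhidi \cite{DS}. The stopped sum of small steps in Lemma~\ref{l:steps} is in the spirit of Kahane's construction of smooth singular measures \cite{Ka}. The error term in Section~\ref{s:scheme} is a commutator of the kind studied by DiPerna and Lions \cite{DL}.

\section{From test functions to test sets}

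Throughout, $E\su\R^d$ is a measurable set of positive measure. By scaling we assume that it lies in the closed unit ball. Put $k=\chi_E/\la(E)$ and
\[
A_rf(x)=\int k(z)f(x+rz)\,dz\qquad(r\ge0).
\]
Constants $c,C>0$ may depend on $E$ and on the maps and cutoff functions fixed at the time. Weak* convergence refers to bounded sequences in $L^\infty$, and $\|\cdot\|$ denotes the norm of $L^2$ or $\ell^2$.

If $f$ is supported in a fixed compact set $K$, then $A_rf(x)=0$ unless $\dist(x,K)\le r$, and
\begin{equation}\label{e:decay}
|A_rf|\le C(1+r)^{-d}\|f\|_\infty .
\end{equation}
If $f_l$ is a weak* null sequence supported in $K$, then for every $\rho>0$
\begin{equation}\label{e:weak}
A_rf_l(x)\to0\quad\text{uniformly in $x$ and $r\ge\rho$}.
\end{equation}
This follows from \eqref{e:decay} for large $r$, and otherwise from the continuity of the averaging kernels in $L^1$. We will also use that $m_l\circ u$ is weak* null if $m_l$ is weak* null and preimages of null sets under $u$ are null.

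\begin{lemma}\label{l:baire}
Let $\mathcal R$ be $(0,\infty)$ or $[1,\infty)$. Let $\G$ be a nonempty family of continuous maps $g\colon\R^d\to(-1,1)^n$ such that $A_rg$ is injective for all $r\in\mathcal R$. Suppose that there is $\kappa>0$ such that for every $g\in\G$, every index $i$ and every ball $B$, each weak* neighbourhood of $g$ contains some $\tilde g\in\G$ with
\begin{equation}\label{e:gain}
\int_B|\tilde g-g|^2\ge\kappa\int_B(1-g_i^2)^2 .
\end{equation}
Then a set $rE+x$ $(r\in\mathcal R,\ x\in\R^d)$ can be reconstructed using $n+1$ test sets.
\end{lemma}

\begin{proof}
The weak* closure $X$ of $\G$ is compact and metrizable, and $A_rg(x)$ is jointly continuous on $X\times\R^d\times\mathcal R$. The triples $(x,x',r)$ with $x\ne x'$ and $r\in\mathcal R$ form a $\sigma$-compact set. Hence the maps $g\in X$ for which $A_rg$ is injective for all $r\in\mathcal R$ form a $G_\delta$ set. It contains $\G$, so it is residual. The function $g\mapsto\int_B|g|^2$ is lower semicontinuous on $X$, so its points of continuity are residual too. Choose $g$ in the first set which is a point of continuity for all balls $B$ with centre $0$ and integer radius.

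Every sequence in $X$ that converges weak* to $g$ then converges in $L^2(B)$. Take $g^l\in\G$ tending to $g$, and $\tilde g^l$ within distance $1/l$ of $g^l$ satisfying \eqref{e:gain}. In the limit we get $\int_B(1-g_i^2)^2=0$. Thus $g$ takes values in $\{-1,1\}^n$ almost everywhere. The test set $\R^d$ determines $r$, and then the test sets $\{g_i=1\}$ determine $A_rg(x)$, hence $x$.
\end{proof}

In the next definition $p_r(m)$ should be thought of as the error caused at scale $r$ by an oscillation $m$.

\begin{defi}
Let $\Omega\su\R^p$ be bounded and open. A family $(p_r)_{r>0}$ of seminorms on $C_c^\infty(\Omega)$ is \emph{flexible} if the following hold.
\begin{enumerate}
\item[(i)] For every $m$ we have $p_r(m)\to0$ as $r\to0$.
\item[(ii)] For every $\alpha>0$ there is $C$ such that for every open $U\su\Omega$ with $\la(U)\ge\alpha$ there is a weak* null sequence $\phi_l\in C_c^\infty(U)$ with
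\[
|\phi_l|\le1,\quad \int\phi_l^2\ge\frac1C,\quad \sup_{r>0}p_r(\phi_l)\le C,\quad \lim_{l\to\infty}\sup_{r\ge\rho}p_r(\phi_l)=0\ \ (\rho>0).
\]
\end{enumerate}
\end{defi}

\begin{lemma}\label{l:steps}
If $(p_r)$ is flexible, then there is a weak* null sequence $m_l\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{e:ml}
|m_l|\le1,\qquad \la\bigl(\Omega\cap\{|m_l|<1/2\}\bigr)\to0,\qquad \sup_{r>0}p_r(m_l)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_w$ be a norm inducing the weak* topology on bounded sets. Fix $\alpha\in(0,1)$, take $C$ from (ii), and put $\eps=\alpha/(C+2)$. Starting with $f_0=0$, we construct $f_j\in C_c^\infty(\Omega)$ with $|f_j|\le1$ and
\[
\sup_rp_r(f_j)\le(C+2-2^{-j})\eps,\qquad \|f_j\|_w\le(1-2^{-j})\eps,\qquad \int f_j^2\ge\frac{j\eps^2}{2C}.
\]
If $U=\Omega\cap\{|f_j|<1/2\}$ has measure less than $\alpha$, we stop. Otherwise choose $\rho$ such that $p_r(f_j)\le\eps$ for $r<\rho$, and put $f_{j+1}=f_j+\eps\phi_l$, where $\phi_l$ is given by (ii) for $U$. Then $|f_{j+1}|\le1$, and $p_r(f_{j+1})\le(C+1)\eps$ for $r<\rho$. If $l$ is large, then $p_r(\phi_l)\le2^{-j-1}$ for $r\ge\rho$, and the other two requirements hold because $\phi_l$ is weak* null.

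Since $\int f_j^2\le\la(\Omega)$, the process stops. The last function has $\sup_rp_r$ and $\|\cdot\|_w$ at most $\alpha$. Now let $\alpha\to0$.
\end{proof}

The functions $\phi_l$ will always be of the following kind. Fix a nonzero $\psi\in C_c^\infty((0,1)^p)$ with $|\psi|\le1$ and $\int\psi=0$. For a bounded open set $U$ and an integer $N$, let $S$ be the set of those $q\in\Z^p$ for which $(q+[0,1]^p)/N\su U$. An \emph{$N$-pattern in $U$} is a function
\[
\phi(y)=\sum_{q\in S}c_q\psi(Ny-q),
\]
where $|c_q|\le1$ for all $q$, and $|c_q|\ge1/2$ for at least half of them. As $N\to\infty$ we have $|S|/N^p\to\la(U)$. So every sequence of patterns with $N\to\infty$ is weak* null and eventually satisfies the first two inequalities in (ii).

\section{Reconstruction of an interval}\label{s:int}

We first consider maps from $\R^d$ into $(-1,1)^{d+1}$. We allow any $d$, since the case $d=2$ will be needed in Section~\ref{s:plane}. A \emph{splitting} $g=(u,v)$ means that $v$ is one of the coordinates of $g$ and $u$ consists of the others. Put $b(s)=(1-s^2)/4$.

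Let $G\colon\R^d\to(-1,1)^{d+1}$ be smooth and Lipschitz, and suppose that for every splitting $G=(u,v)$ the limit points of $u$ at infinity form a null set. Let $\G(G)$ be the family of smooth maps $g\colon\R^d\to(-1,1)^{d+1}$ such that $g=G$ outside a compact set, every $d\times d$ minor of $Dg$ is nonzero almost everywhere, and $A_rg$ is an injective immersion for every $r\ge0$. Given a splitting $g=(u,v)$, define
\[
\omega_r(m)=\sup\bigl\{|A_r(m\circ u)(x)-A_r(m\circ u)(x')|:A_ru(x)=A_ru(x')\bigr\}.
\]

\begin{prop}\label{p:small}
Let $g=(u,v)\in\G(G)$ and let $B$ be a ball. There are $r_0>0$ and a bounded open set $\Omega\su\R^d$ such that $K=u^{-1}(\overline\Omega)$ is compact, $Du$ is invertible on $K$, and the following hold.
\begin{enumerate}
\item[(a)] The family $(\omega_r)$ is flexible on $C_c^\infty(\Omega)$, and any sequence of patterns with $N\to\infty$ can be used in \textup{(ii)}.
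\item[(b)] Let $m_l$ be as in Lemma~\ref{l:steps} for $(\omega_r)$. For suitable $t_l\in[1/2,1]$ the maps
\[
g^l=\bigl(u,\ v+t_l\,b(v)\,m_l(u)\bigr)
\]
converge weak* to $g$. For large $l$ they satisfy \eqref{e:gain} with $g_i=v$ and $\kappa=10^{-3}$, as well as all conditions in the definition of $\G(G)$, except possibly those concerning $r>r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ consist of the critical values of $u$ and its limit points at infinity. This set is compact, and it is null by Sard's theorem. Let $\Omega=\{y\in(-1,1)^d:\dist(y,Z)>\delta\}$. Preimages of null sets under $u$ are null, so for small $\delta$ the set $B\cap u^{-1}(\Omega)$ carries at least half of $\int_Bb(v)^2$. Some neighbourhood of $\overline\Omega$ has bounded preimage, and $Du$ is invertible on $K$.

Since $u$ is Lipschitz, $A_r(m\circ u)=m(A_ru)+O(r)$ for fixed $m$, which gives (i). We have $\omega_r(m)\le2\|m\|_\infty$, and with \eqref{e:weak} this gives (a).

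The weak* convergence in (b) is clear. By \eqref{e:ml},
\[
\liminf_l\int_B|g^l-g|^2\ge\frac1{16}\cdot\frac12\int_Bb(v)^2=\frac1{512}\int_B(1-v^2)^2 .
\]
Each minor of $Dg^l$ is an affine function of $t_l$ which is almost everywhere nonzero for $t_l=0$. So it is almost everywhere nonzero for all but countably many $t_l$, and we choose $t_l$ accordingly. As $|b'|\le1/2$, the map $g^l$ is the composition of $g$ with a diffeomorphism of the open cube. This settles $r=0$.

Choose $r_0$ so small that $DA_ru(x)$ is invertible whenever $r\le r_0$ and $\dist(x,K)\le r$. Then $A_rg^l$ is an immersion for $r\le r_0$. We claim that, after decreasing $r_0$, there is $c>0$ such that
\begin{equation}\label{e:gap}
|A_rv(x)-A_rv(x')|\ge c
\end{equation}
whenever $r\le r_0$, $\dist(x,K)\le r$, $x'\ne x$ and $A_ru(x)=A_ru(x')$. Otherwise there is a sequence of such triples with $r\to0$, $x\to x_0\in K$ and $g(x')\to g(x_0)$. The points $x'$ stay bounded, so $x'\to x_0$ by the injectivity of $g$. But $A_ru\to u$ in $C^1$ near $x_0$, so $A_ru$ is injective on a fixed neighbourhood of $x_0$ for all small $r$. This is a contradiction.

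Suppose now that $A_rg^l(x)=A_rg^l(x')$ with $x\ne x'$ and $0<r\le r_0$. Since $A_rg$ is injective, we may assume that $\dist(x,K)\le r$. The last coordinate of $A_rg^l$ is
\[
A_rv+t_l\,b(A_rv)\,A_r(m_l\circ u)+O(r),
\]
with a constant independent of $l$. By \eqref{e:gap}, its values at $x$ and $x'$ differ by at least $c/2-\omega_r(m_l)/4-Cr_0$. This is positive if $r_0$ is small and $l$ is large.
\end{proof}

\begin{theorem}\label{t:interval}
The least number of test sets that reconstruct an interval of $\R$ is $3$. In particular, there are measurable sets $T_1,T_2\su\R$ such that a bounded nondegenerate closed interval $I$ is determined by $\la(I)$, $\la(I\cap T_1)$ and $\la(I\cap T_2)$.
\end{theorem}

\begin{proof}
Two test sets do not suffice by \cite[Section 2]{EKM}. Let $E=[0,1]$ and $G=(\tau,\tau)$, where $\tau\colon\R\to(-1,1)$ is the increasing bijection with $\tau'(x)=c(1+x^2)^{-3/4}$. Then $G\in\G(G)$. We verify the hypothesis of Lemma~\ref{l:baire}. Take $g\in\G(G)$, and let $K$, $r_0$ and $g^l$ be given by Proposition~\ref{p:small}. It remains to consider $A_rg^l$ for $r>r_0$. It is an immersion, because its derivative is $(g^l(x+r)-g^l(x))/r$.

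If it is not injective, then $g^l$ has the same integral over two distinct intervals of equal length. Removing their common part, we get non-overlapping intervals $I,J$ of equal length $s$ with $\int_Ig^l=\int_Jg^l$. One of them, say $I$, meets $K$, and $s>r_0$ by Proposition~\ref{p:small}.

Over all non-overlapping pairs of equal length $s\ge r_0$ for which $I$ meets $K$, the infimum of $|\int_Ig-\int_Jg|$ is positive. Indeed, for pairs in a bounded set this follows by compactness. If $s$ stays bounded and $J$ goes to infinity, then the average of $g$ over $J$ approaches $\pm(1,1)$, while its average over $I$ stays in a compact subset of the open square. If $s\to\infty$, then $|\int_I\tau-\int_J\tau|\ge cs^{1/2}$, while $g-G$ is integrable.

Finally, $g^l-g$ is weak* null and supported in $K$, so its integrals over intervals tend to zero uniformly. Hence $g^l\in\G(G)$ for large $l$.
\end{proof}

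\begin{remark}
The curve $\gamma(t)=\int_0^t(1,\chi_{T_1},\chi_{T_2})$ in $\R^3$ has pairwise distinct chords $\gamma(t)-\gamma(s)$, $s<t$, although its derivative takes at most four values outside a null set.
\end{remark}

\section{Reconstruction of a homothetic copy: the general scheme}\label{s:scheme}

From now on $d\ge2$ and $Q=(-1,1)^d$. Let $\Lambda\colon[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $\Lambda(r)\le(1+r)^{1/4}$. It will be chosen later, depending only on $E$. Our starting map is the following.

\begin{lemma}\label{l:Phi}
There is a smooth Lipschitz diffeomorphism $\Phi\colon\R^d\to Q$ with positive definite derivative such that
\begin{equation}\label{e:Phi}
\sk{DA_r\Phi(x)e,e}\ge\frac{c}{r\Lambda(r)}\qquad(r\ge1,\ |x|\le3r,\ |e|=1).
\end{equation}
Moreover, $A_r\Phi(x)$ approaches $\partial Q$ as $x\to\infty$ with $r$ bounded.
\end{lemma}

\begin{proof}
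Let $P(y)=-\sum_i\log(1-y_i^2)$ on $Q$. Then $2I\le D^2P\le4e^{2P}I$, and by convexity $|\nabla P|\ge1/\sqrt d$ where $P\ge1$. Choose a smooth convex function $f$ with $f'\ge1$ and $\Lambda(f'(t)/(4\sqrt d))\ge e^{2t}$ for $t\ge1$. The function $f\circ P$ has Hessian at least $2I$ and tends to infinity at $\partial Q$. So $\Psi=\nabla(f\circ P)$ is a diffeomorphism from $Q$ onto $\R^d$. Put $\Phi=\Psi^{-1}$.

Let $x=\Psi(y)=f'(P(y))\nabla P(y)\neq0$, and let $\zeta$ be the component of $e$ orthogonal to $x$. Then
\[
\sk{D\Psi(y)\zeta,\zeta}=f'(P)\sk{D^2P\,\zeta,\zeta}\le C(1+|x|)\Lambda(|x|/4)|\zeta|^2 .
\]
By the Cauchy--Schwarz inequality, $|\zeta|^4=\sk{e,\zeta}^2\le\sk{D\Phi(x)e,e}\sk{D\Psi(y)\zeta,\zeta}$. As $|\zeta|=\dist(x,\R e)/|x|$, we obtain
\[
\sk{D\Phi(x)e,e}\ge\frac{c\dist(x,\R e)^2}{(1+|x|)^3\Lambda(|x|/4)} .
\]
The covariance matrix of $k$ is positive definite, so $\int k(z)\dist(x+rz,\R e)^2dz\ge cr^2$. This gives \eqref{e:Phi}.

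If $x\to\infty$ and $x/|x|\to e$, then the inequality $\sk{\Phi(x)-y,x-\Psi(y)}\ge0$, valid for all $y\in Q$, shows that $\sk{\Phi(x),e}\to\sup_{y\in Q}\sk{y,e}$. The same applies to the points $x+rz$, which proves the last assertion.
\end{proof}

For $s\in\{0,1\}$ let $\G_s$ be the family of smooth maps $g\colon\R^d\to Q$ such that $g=\Phi$ outside a compact set and $\det DA_rg>0$ everywhere for every $r\ge s$. Clearly $\Phi\in\G_s$.

\begin{lemma}\label{l:class}
Let $g\in\G_s$ and let $K$ be compact.
\begin{enumerate}
\item[(a)] $A_rg$ is injective for $r\ge s$. If $s=0$, then $g$ is a diffeomorphism onto $Q$.
\item[(b)] $|(DA_rg(x))^{-1}|\le C(1+r)\Lambda(r)$ if $r\ge s$ and $\dist(x,K)\le r$.
\item[(c)] Let $w$ be smooth and supported in $K$, and let $g+w$ map into $Q$. If $\sup_{r\ge s}(1+r)\Lambda(r)\|DA_rw\|_\infty$ is small enough, in particular if $w$ is small enough in $C^1$, then $g+w\in\G_s$.
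\end{enumerate}
\end{lemma}

\begin{proof}
The map $A_r\Phi$ has positive definite derivative, so it is injective. On the boundary of every large ball it agrees with $A_rg$, so the two maps have the same degree there. Since the Jacobian of $A_rg$ is positive, no point has two preimages. If $s=0$, then $g$ is a proper local diffeomorphism into $Q$, hence onto. Part (b) follows by compactness for bounded $r$. For large $r$ it follows from \eqref{e:Phi}, since $DA_r(g-\Phi)=O(r^{-d})$. Part (c) follows from (b) and \eqref{e:decay}.
\end{proof}

A \emph{frame} consists of an index $i$, an open set $\Omega$ with compact closure in $(-1,1)^{d-1}$, a function $\theta\in C_c^\infty((-1,1)^{d-1})$ equal to $1$ on $\Omega$, and a function $\beta\in C_c^\infty(-1,1)$ with $|\beta'|\le1/2$. Given a frame and $g\in\G_0$, split $g=(u,v)$ with $v=g_i$, and put
\[
a=\theta(u)\beta(v),\qquad K=g^{-1}(\supp\theta\times\supp\beta),\qquad Y_r(x)=(DA_rg(x))^{-1}e_i .
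\]
Thus $Du\,Y_0=0$ and $\sk{Y_0,\nabla v}=1$. Let $\PP=\{(x,r):r>0,\ \dist(x,K)\le r\}$. For $(x,r)\in\PP$ and $m\in C_c^\infty(\Omega)$ define
\[
L_{x,r}(m)=\sk{Y_r(x),A_r[a\nabla(m\circ u)](x)},\qquad p_r(m)=\sup_x|L_{x,r}(m)| .
\]
As $r\to0$, the expression $L_{x,r}(m)$ approaches $\sk{Y_0,a\nabla(m\circ u)}(x)=0$ uniformly. So condition (i) of flexibility always holds.

\begin{prop}\label{p:scheme}
Suppose that for every frame, each $g\in\G_0$ is a uniform limit of maps in $\G_0$ for which $(p_r)$ is flexible. Then a homothetic copy of $E$ can be reconstructed using $d+1$ test sets.
\end{prop}

\begin{proof}
We apply Lemma~\ref{l:baire} to $\G_0$. Given $g$, $i$ and $B$, choose a frame with $u(\overline B)\su\Omega$ and $\beta(s)>(1-s^2)/8$ on $v(\overline B)$. These conditions persist under uniformly small changes of $g$. Suppose first that $(p_r)$ is flexible for $g$ itself. Take $m_l$ from Lemma~\ref{l:steps}, and put
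\[
w_l=\beta(v)m_l(u),\qquad g^l=g+w_le_i .
\]
Then $g^l$ maps into $Q$, the sequence $w_l$ is weak* null and supported in $K$, and $\liminf\int_Bw_l^2\ge\frac1{256}\int_B(1-v^2)^2$. For $(x,r)\in\PP$,
\[
\frac{\det DA_rg^l(x)}{\det DA_rg(x)}=1+L_{x,r}(m_l)+\sk{Y_r(x),A_r[m_l(u)\beta'(v)\nabla v](x)} .
\]
The second term tends to zero uniformly. The third has modulus at most $\frac12\sup_{|z|\le1}|\sk{Y_r(x),\nabla v(x+rz)}|$, which is at most $3/4$ for small $r$, independently of $l$. By \eqref{e:decay} and Lemma~\ref{l:class}(b) it is also at most $C(1+r)^{1-d}\Lambda(r)$, hence at most $3/4$ for large $r$. In the remaining range it tends to zero uniformly by \eqref{e:weak}. For $r=0$ the ratio is at least $1/2$. Therefore $g^l\in\G_0$ for large $l$.

In general we apply this to a map sufficiently close to $g$, and obtain \eqref{e:gain} with $\kappa=10^{-3}$.
\end{proof}

To estimate the error we use $Du\,Y_0=0$ to write
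\begin{equation}\label{e:L}
L_{x,r}(m)=\int k(z)\,\sk{V(z),\nabla_z[m(u(x+rz))]}\,dz,
\end{equation}
where
\[
V(z)=V_{x,r}(z)=\begin{cases}r^{-1}a(x+rz)\bigl(Y_r(x)-Y_0(x+rz)\bigr)&\text{if }r\le1,\\ r^{-1}a(x+rz)\,Y_r(x)&\text{if }r>1.\end{cases}
\]
The first expression is a smooth function of $(x,r,z)$ up to $r=0$. The second is supported in a ball of radius $C/r$. In both cases, for $|z|\le3$,
\begin{equation}\label{e:V}
|V|\le C\Lambda(r),\qquad |D_zV|\le C(1+r)\Lambda(r).
\end{equation}

\section{Reconstruction of a ball and of sets of finite perimeter}

Suppose that $E$ has finite perimeter. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the derivative $Dk$ is a constant multiple of $\nu\,\HH^{d-1}$ restricted to the reduced boundary $\partial^*E$. Here $\HH^{d-1}(\partial^*E)<\infty$, and up to an $\HH^{d-1}$-null set, $\partial^*E$ is covered by countably many $C^1$ hypersurfaces to which the Borel unit vector field $\nu$ is normal. Since $|Dk|$ has no atoms, we can choose $\Lambda$ so that
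\begin{equation}\label{e:Lambda}
\Lambda(r)\sup_z|Dk|(B(z,1/r))\to0\qquad(r\to\infty).
\end{equation}

\begin{lemma}\label{l:transv}
Fix a frame. Every $g\in\G_0$ is a uniform limit of maps in $\G_0$ such that for all $x\in\R^d$ and $r>0$
\[
\HH^{d-1}\bigl(\{z\in\partial^*E:x+rz\in K,\ \sk{Y_0(x+rz),\nu(z)}=0\}\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Let $B_0\supset K$ be an open ball and $\chi_0$ a cutoff function equal to $1$ on $B_0$. Put $n=d+2$. Replace $u$ by $u_\pi=u+\chi_0\pi$, where $\pi\colon\R^d\to\R^{d-1}$ is a polynomial map of degree at most $2n$. For $\pi$ in a small neighbourhood $\Pi$ of zero, the new map is in $\G_0$ and the new set $K$ lies in $B_0$.

The equation $\sk{Y_0(y),\nu}=0$ is equivalent to $\det(Du_\pi(y);\nu)=0$, where $\nu$ is appended as a last row. Fix distinct $z_1,\dots,z_n\in\partial^*E$ and consider the equations
\[
\det\bigl(Du_\pi(x+rz_s);\nu(z_s)\bigr)=0\qquad(s=1,\dots,n)
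\]
on the open set of those $(\pi,x,r)$ for which $\pi\in\Pi$, $r>0$ and all $x+rz_s\in B_0$. At a solution, $\nu(z_s)$ is a nontrivial combination of the independent rows of $Du_\pi$, so the determinant has nonzero derivative with respect to these rows. The derivatives of $\pi$ at $n$ distinct points can be prescribed independently. Hence the solutions form a manifold of dimension $\dim\Pi+d+1-n<\dim\Pi$, and its projection to $\Pi$ is null.

By Fubini's theorem, for almost every $\pi$ and almost every $n$-tuple $(z_s)$ there is no solution $(x,r)$. (The relevant set is Borel, being the preimage of a $\sigma$-compact set under a Borel map.) If the set in the statement had positive measure for some $(x,r)$, then the tuples taken from it would have positive measure. So almost every $\pi\in\Pi$ works.
\end{proof}

\begin{theorem}\label{t:bv}
Let $d\ge2$, and let $E\su\R^d$ be a bounded set of positive measure and finite perimeter. Then a homothetic copy of $E$ can be reconstructed using $d+1$ test sets.
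\end{theorem}

\begin{proof}
By Proposition~\ref{p:scheme} it suffices to prove that $(p_r)$ is flexible for the maps given by Lemma~\ref{l:transv}. Integrating by parts in \eqref{e:L}, we get
\begin{equation}\label{e:parts}
L_{x,r}(m)=-\int m(u(x+rz))\,k\dive V\,dz-\int m(u(x+rz))\,\sk{V,dDk}.
\end{equation}
By \eqref{e:V} and \eqref{e:Lambda}, $p_r(m)\le C_r\|m\|_\infty$, where $C_r$ is bounded and tends to zero as $r\to\infty$.

It remains to show that $L_{x_l,r_l}(\phi_l)\to0$ if $\phi_l$ is weak* null and $(x_l,r_l)\to(x,r)$ in $\PP$. Here we may use the second formula for $V$ for all $r$, so that $V_{x_l,r_l}\to V_{x,r}$ in $C^1$ on the unit ball. The first integral in \eqref{e:parts} tends to zero because $\phi_l\circ u$ is weak* null.

In the second integral we may replace $V_{x_l,r_l}$ by $V_{x,r}$. The measure $\sk{V_{x,r},Dk}$ is carried by points of the $C^1$ hypersurfaces at which $Y_0(x+rz)$ is not tangent to them. So it can be approximated in total variation by finite sums of measures of the following form: each has a continuous, compactly supported density on a $C^1$ patch that $z\mapsto u(x+rz)$ maps diffeomorphically into $\R^{d-1}$. By the change of variables formula, the images of such a measure under $z\mapsto u(x_l+r_lz)$ have densities that converge in $L^1$. The integrals of $\phi_l$ against them therefore tend to zero.
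\end{proof}

\begin{cor}\label{c:ball}
For $d\ge2$, the least number of test sets that reconstruct a ball in $\R^d$ is $d+1$. The same holds for the homothetic copies of a convex body or of a polytope.
\end{cor}

\section{Reconstruction of a homothetic copy of an arbitrary set}\label{s:rough}

Let $d\ge3$, let $E$ be arbitrary, and put $\Lambda(r)=(1+r)^{1/4}$. Fix a frame and $g\in\G_0$. We estimate the error of an $N$-pattern, where $N=2^j$.

For $(x,r)\in\PP$ write $M=rN$. If $M\ge2$, the \emph{level} of $(x,r)$ is the integer $n$ with $2^n\le M<2^{n+1}$. Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on the unit ball. For $q\in\Z^{d-1}$ put $\psi_q(z)=\psi(Nu(x+rz)-q)$ and
\[
F_q(z)=\chi(z)\sk{V(z),\nabla\psi_q(z)}=M\sk{W(z),(\nabla\psi)(Nu(x+rz)-q)},
\]
where $W(z)=\chi(z)Du(x+rz)V(z)$. Define an operator $T=T_{x,r}$ from $L^2(\R^d)$ to $\ell^2(\Z^{d-1})$ by $(Tf)_q=\int fF_q$, and put $h(x,r)=Tk$. By \eqref{e:L}, a pattern $\phi$ with coefficients $c_q$ satisfies
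\[
L_{x,r}(\phi)=\sum_{q\in S}c_qh_q(x,r).
\]
The functions $F_q$ have disjoint supports, so $|L_{x,r}(\phi)|\le CM$ if $r\le1$.

\begin{lemma}\label{l:T}
Let $M\ge2$ and $\Gamma=M^{(3-d)/2}(1+r)^{-1/4}$. For every first order partial derivative $\partial$ we have
\[
\|Tf\|\le C\Gamma\|f\|,\quad \|T\partial f\|\le C\Gamma M\|f\|,\quad \|Tf\|\le\frac{C\Gamma}M\bigl(\|\nabla f\|+(1+r)\|f\|\bigr).
\]
\end{lemma}

\begin{proof}
The function $F_q$ is supported in the tube where $Nu(x+rz)-q\in(0,1)^{d-1}$, $|z|\le3$, and, if $r>1$, also $x+rz\in K$. These tubes are disjoint. On each of them $v(x+rz)$ varies by at most $C\min(r,1)$. Since $g$ is a diffeomorphism, each has measure at most
\[
Cr^{-d}N^{1-d}\min(r,1)\le CM^{1-d}/(1+r).
\]
By \eqref{e:V}, $|F_q|\le CM\Lambda(r)$ and $|\nabla F_q|\le CM^2\Lambda(r)$. The Cauchy--Schwarz inequality on each tube gives the first two estimates. The third follows in the same way from $(Tf)_q=-\int\dive(f\chi V)\psi_q$.
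\end{proof}

\begin{lemma}\label{l:net}
For each $n\ge1$ there is a set of at most $CN^{d-1}2^{Cn}$ vectors $h(x,r)$ of level $n$ such that every $h(x,r)$ of level $n$ is within $\ell^1$-distance $2^{-n}$ of one of them.
\end{lemma}

\begin{proof}
For $r\le1$ use the parameters $(Nu(x),v(x),M)$. If these change by at most $\delta$, then $x$ and $r$ change by at most $C\delta$. We have
\[
Nu(x+rz)=Nu(x)+M\,\frac{u(x+rz)-u(x)}r,
\]
and both the quotient and $W$ are smooth in $(x,r,z)$ up to $r=0$. So $h$ changes by at most $CM^2\delta$ in $\ell^1$. Divide the parameter space into cubes of side $\delta=c2^{-3n}$, and select one pair from each cube that contains one.

For $r>1$ we have $N\le M$ and
\[
h_q=N\int k(z)a(x+rz)\sk{Du(x+rz)Y,(\nabla\psi)(Nu(x+rz)-q)}\,dz,
\]
where $Y=Y_r(x)$. The triple $(x,r,Y)$ lies in a ball of radius $CM^2$, on which this formula defines a map into $\ell^1$ with Lipschitz constant at most $CM^4$. We conclude as before.
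\end{proof}

We use the following result of Lovett and Meka \cite[Theorem 4]{LM}. \emph{If $\xi_1,\xi_2,\ldots\in\R^p$ and $t_1,t_2,\ldots\ge0$ satisfy $\sum_s\exp(-t_s^2/16)\le p/16$, then there is $c\in[-1,1]^p$ such that $|\sk{c,\xi_s}|\le t_s\|\xi_s\|$ for all $s$, and at least half of the coordinates of $c$ have modulus at least $1/2$.} They state it for finitely many vectors, and the countable case follows by compactness.

\begin{lemma}\label{l:colour}
Let $\NN$ be an infinite set of powers of $2$. Suppose that for every $\eta>0$ there are $n_0\ge1$ and subspaces $H_N\su\ell^2(\Z^{d-1})$ $(N\in\NN)$ of dimension at most $\eta N^{d-1}$ such that
\[
\Delta=\sqrt n\,\dist(h(x,r),H_N)
\]
is bounded over all large $N\in\NN$ and all pairs of level $n\ge n_0$. Suppose also that for every $\rho>0$ it tends to zero as $N\to\infty$ in $\NN$, uniformly for $r\ge\rho$. Then $(p_r)$ is flexible.
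\end{lemma}

\begin{proof}
Given $\alpha$, take $\eta=\alpha/64$. If $\la(U)\ge\alpha$ and $N$ is large, then $|S|\ge\alpha N^{d-1}/2$, so $\dim H_N\le|S|/32$. Apply the theorem of Lovett and Meka in $\R^S$ to the restrictions to $S$ of the following vectors. Take a basis of $H_N$, with thresholds $0$. For each $n\ge n_0$ take the components orthogonal to $H_N$ of the vectors in Lemma~\ref{l:net}, with thresholds $t\sqrt n$. The hypothesis holds if $t$ is so large that $\sum_{n\ge1}C2^{Cn}e^{-t^2n/16}\le\alpha/64$.

We obtain an $N$-pattern $\phi$ in $U$ with
\[
|L_{x,r}(\phi)|\le t\Delta+(t\sqrt n+1)2^{-n}
\]
for all pairs of level $n\ge n_0$. For the other pairs $M\le2^{n_0}$, so $|L_{x,r}(\phi)|\le C2^{n_0}$. These bounds do not depend on $U$. If $r\ge\rho$, then $n\to\infty$ as $N\to\infty$, so (ii) follows.
\end{proof}

If $d\ge4$, then $\|h\|\le C2^{-n/2}$ by Lemma~\ref{l:T}, and Lemma~\ref{l:colour} applies with $H_N=\{0\}$. If $d=3$, we only get $\|h\|\le C$, and we have to gain a factor $\sqrt n$. For $r$ not too small this is achieved by the choice of $N$. The next lemma holds in every dimension. We normalize the Fourier transform to be unitary.

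\begin{lemma}\label{l:scales}
There is an infinite set $\NN$ of numbers $N=2^j$ along which
\[
\eps_j^2:=\frac1j+j\int_{Nj^{-200}\le|\xi|\le Nj^{200}}|\hat k(\xi)|^2\,d\xi\to0 .
\]
\end{lemma}

\begin{proof}
Let $I_j$ be the integral. A frequency in the $j$th annulus belongs to $O(\log j)$ of the annuli, whose indices are comparable to $j$. Hence $\sum_jI_j/\log j<\infty$. Since $\sum_j1/(j\log j)=\infty$, we have $\liminf jI_j=0$.
\end{proof}

Until the end of the section let $d=3$. Let $k_n$ be the part of $k$ with frequencies $2^n/n\le|\xi|\le n2^n$. The part with higher frequencies has the form $\sum_s\partial_sf_s$ with $\|f_s\|\le C/(nM)$. The part with lower frequencies has a gradient of norm at most $CM/n$. So Lemma~\ref{l:T} gives
\begin{equation}\label{e:mid}
\|h-Tk_n\|\le C(1/n+1/N).
\end{equation}

\begin{lemma}\label{l:large}
As $N\to\infty$ in $\NN$, we have $\sqrt n\,\|h(x,r)\|\to0$ uniformly over the pairs with $r>n^{-120}$.
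\end{lemma}

\begin{proof}
If $r>j^4$, then $\sqrt n\,\|h\|\le C(j+\log r)^{1/2}r^{-1/4}\le Cj^{-1/2}$. Otherwise $|n-j|\le C\log j$, and for large $j$ the frequencies of $k_n$ lie in the annulus of Lemma~\ref{l:scales}. Then \eqref{e:mid} gives $\sqrt n\,\|h\|\le C\eps_j$.
\end{proof}

For smaller $r$ the fibres of $u$ are almost parallel on $rE+x$, and only the frequencies almost orthogonal to them matter. To make use of this, fix a large $n$ and put $\rho=n^{-120}$. Partition the projective plane of directions into \emph{caps} $\sigma$, each of diameter at most $\rho$ and containing a disc of radius $\rho/4$. Let $k_\sigma$ be the part of $k_n$ with frequency direction in $\sigma$, and put $\mu_\sigma=\|k_\sigma\|^2$. Thus $\sum\mu_\sigma\le C$. Call $\sigma$ \emph{heavy} if $\mu_\sigma>n^{-30}$, and \emph{light} otherwise. There are at most $Cn^{30}$ heavy caps.

Choose a $\rho$-net $\mathcal X_n$ of the $1$-neighbourhood of $K$ with at most $C\rho^{-3}$ points. For $x_0\in\mathcal X_n$ let $X=Y_0(x_0)/|Y_0(x_0)|$. A cap is \emph{active} at $x_0$ if it contains a unit vector $\xi$ with $|\sk{\xi,X}|\le n^2\rho$. The point $x_0$ is \emph{bad} if the sum of $\mu_\sigma$ over its light active caps exceeds $n^{-2}$. Define
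\[
D_n=\rho^2\,\#\{\text{bad points}\}+\rho^2n^{-40}\,\#\{(x_0,\sigma):\sigma\text{ is heavy and active at }x_0\}.
\]

\begin{lemma}\label{l:rot}
Every $g\in\G_0$ is a uniform limit of maps in $\G_0$ for which $\sum_nD_n<\infty$ with a suitable choice of the nets.
\end{lemma}

\begin{proof}
Let $\chi_0\colon\R^3\to[0,1]$ be a cutoff function equal to $1$ on a ball centred at $0$ that contains the $2$-neighbourhood of $K$. For a rotation $O$ close to the identity, $g+\chi_0(g\circ O-g)$ belongs to $\G_0$ by Lemma~\ref{l:class}(c). For this map $K$ is replaced by $O^{-1}K$. We use the nets $O^{-1}\mathcal X_n$, so each direction $X$ is replaced by $O^{-1}X$. It suffices to show that the resulting $D_n$ has expectation $O(n^{-2})$ when $O$ is uniformly distributed in $SO(3)$.

Each direction $O^{-1}X$ is uniformly distributed, so a given cap is active at a given point with probability at most $Cn^2\rho$. Hence the second term of $D_n$ has expectation at most $Cn^{-8}$.

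Two caps at distance at least $n^{10}\rho$ are both active with probability at most $C(n^2\rho)^2/(n^{10}\rho)=Cn^{-6}\rho$. There are at most $Cn^{20}$ caps within distance $n^{10}\rho$ of a given cap, and the light ones among them have total mass at most $Cn^{-10}$. Therefore the total mass of the light active caps has second moment at most $Cn^{-6}\rho+Cn^{-8}\rho$. By Markov's inequality a given point is bad with probability at most $Cn^{-2}\rho$. So the first term of $D_n$ has expectation at most $Cn^{-2}$.
\end{proof}

\begin{lemma}\label{l:smallr}
For all large $n$ and all $N$ there is a subspace $H_{N,n}$ of dimension at most $CD_nN^2$ such that $\dist(h(x,r),H_{N,n})\le C/n$ for all pairs of level $n$ with $r\le n^{-120}$.
\end{lemma}

\begin{proof}
We may assume that there are such pairs, so $\rho N\ge2^n\ge n^{100}$ and $\rho M\ge1$. Choose $x_0\in\mathcal X_n$ within distance $\rho$ of $x$. All vectors $Tf$ are supported in a square $\Sigma\su\Z^2$ of side $C\rho N$ that depends only on $x_0$. For each bad $x_0$ we include $\ell^2(\Sigma)$ in $H_{N,n}$, at a cost of $C\rho^2N^2$ dimensions. Suppose now that $x_0$ is not bad. By \eqref{e:mid} it suffices to treat $Tk_n=\sum_\sigma Tk_\sigma$.

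We have $|Du(x+rz)X|\le C\rho$ for $|z|\le2$. Hence $|\partial_XF_q|\le CM(1+\rho M)$, and as in Lemma~\ref{l:T} we get $\|T\partial_Xf\|\le C\rho M\|f\|$. The frequencies in the inactive caps satisfy $|\sk{\xi,X}|\ge n\rho2^n$. So the corresponding part of $k_n$ is $\partial_Xf$ with $\|f\|\le C/(n\rho M)$, and it contributes at most $C/n$. The light active caps also contribute at most $C/n$, by orthogonality.

Let $\sigma$ be heavy and active, and write $f=k_\sigma$. We show that $Tf$ is almost invariant under a translation of $\Z^2$. Choose a unit vector $e$ orthogonal to $X$ and to some direction in $\sigma$. Then $\|\partial_ef\|\le C\rho nM\|f\|$, and $\zeta=Du(x_0)e$ satisfies $c\le|\zeta|\le C$. By Dirichlet's approximation theorem there are $0<s\le Cn^{60}$ and $q_0\in\Z^2\setminus\{0\}$ with $|s\zeta-q_0|\le n^{-60}$. We choose them depending only on $x_0$ and $\sigma$. Put $t=se/M$. For $|z|\le3$,
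\[
Nu(x+r(z+t))-Nu(x+rz)=s(\zeta+O(\rho))=q_0+O(n^{-60}).
\]
Thus $|F_{q+q_0}(z+t)-F_q(z)|\le CMn^{-60}$. For large $n$ this difference is supported in the $q$th tube, because $\psi$ has compact support in the open square. Also,
\[
\|f(\cdot+t)-f\|\le|t|\,\|\partial_ef\|\le Cn^{-59}\|f\| .
\]
Writing $(Tf)_{q+q_0}=\int f(z+t)F_{q+q_0}(z+t)\,dz$ and using the Cauchy--Schwarz inequality on the tubes, we obtain
\[
\|(Tf)_{\cdot+q_0}-Tf\|\le Cn^{-59}\|f\| .
\]

Partition $\Z^2$ into arithmetic progressions of difference $q_0$ and length $n^{40}$. Replacing $Tf$ on each progression by its average changes it by at most $Cn^{-19}\|f\|$. The result lies in the span of the characteristic functions of the progressions that meet $\Sigma$. Their number is at most
\[
C(\rho N+n^{100})^2n^{-40}\le C\rho^2N^2n^{-40},
\]
and we include them in $H_{N,n}$. The sum of $\|k_\sigma\|$ over the heavy caps is at most $Cn^{15}$, so these caps cause a total error of at most $Cn^{-4}$. Adding up the dimensions gives $CD_nN^2$.
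\end{proof}

\begin{theorem}\label{t:main}
Let $d\ge3$, and let $E\su\R^d$ be a bounded measurable set of positive measure. Then the least number of test sets that reconstruct a set $rE+x$ $(r>0,\ x\in\R^d)$ is $d+1$.
\end{theorem}

\begin{proof}
The lower bound was explained in the Introduction. For the upper bound we use Proposition~\ref{p:scheme} and Lemma~\ref{l:colour}. The case $d\ge4$ was treated after that lemma. For $d=3$ take a map given by Lemma~\ref{l:rot}, and put $H_N=\sum_{n\ge n_0}H_{N,n}$. If $n_0$ is large, then $\dim H_N\le\eta N^2$. For $r>n^{-120}$ the quantity $\Delta$ tends to zero uniformly by Lemma~\ref{l:large}. For $r\le n^{-120}$ it is at most $C/\sqrt n$ by Lemma~\ref{l:smallr}. If $r$ is bounded below, the latter case does not occur for large $N$. So the hypotheses of Lemma~\ref{l:colour} hold.
\end{proof}

\section{Arbitrary sets in the plane}\label{s:plane}

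Let $d=2$ and let $E$ be arbitrary. Take $\NN$ from Lemma~\ref{l:scales}, and choose $\Lambda$ growing so slowly that $\Lambda(j^4)\eps_j\to0$ along $\NN$. We now use oscillations in both variables.

\begin{lemma}\label{l:plane}
Let $u\colon\R^2\to\R^2$ and $a\colon\R^2\to\R$ be smooth. Let $\Omega$ be bounded and open, with $K=u^{-1}(\overline\Omega)$ compact and $Du$ invertible on $K$. For a fixed $r_0>0$ put
\[
\|m\|_*=\sup_{r\ge r_0}r\Lambda(r)\,\|\nabla A_r(a\cdot m\circ u)\|_\infty .
\]
Then in every open $U\su\Omega$ there are $N$-patterns $\phi_N$ $(N\in\NN)$ with coefficients $\pm1$ such that $\|\phi_N\|_*\to0$.
\end{lemma}

\begin{proof}
Let $r\ge r_0$ and $\dist(x,K)\le r$, and define $M$, $n$, $\psi_q$ and $k_n$ as before. Fix a partial derivative $\partial$. For $q\in S$ put $F_q=\partial_z[a(x+rz)\psi_q(z)]$ and $(Tf)_q=\int fF_q$, and let $h=Tk$. Then
\[
r\,\partial A_r(a\cdot\phi\circ u)(x)=\sum_qc_qh_q .
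\]
The supports of the $F_q$ are disjoint, have measure at most $CM^{-2}$, and lie in $(K-x)/r$. Also $|F_q|\le CM$ and $|\nabla F_q|\le CM^2$. As in Lemma~\ref{l:T}, we get
\[
\|Tf\|\le C\|f\|,\quad\|T\partial_sf\|\le CM\|f\|,\quad\|Tf\|\le C\|\nabla f\|/M,\quad\|h\|\le C/r .
\]
For $r\le j^4$ the first three estimates give $\sqrt n\,\|h\|\le C\eps_j$, as in Lemma~\ref{l:large}. For $r>j^4$ we use the last one. In both cases $\Lambda(r)\sqrt n\,\|h\|\to0$ uniformly as $N\to\infty$ in $\NN$.

The pairs $(x,r)$ of level $n$ lie in a ball of radius $C2^n$, and $h$ depends on them with Lipschitz constant $C4^n$ in $\ell^1$. So the vectors $h$ of level $n$ have a $2^{-n}$-net in $\ell^1$ of size $C2^{Cn}$. Choose the signs $c_q$ independently at random. By Hoeffding's inequality, for a large constant $t$ there is a positive probability that $|\sum c_qh_q|\le t\sqrt n\,\|h\|$ for all net vectors of all levels and both choices of $\partial$. Since $\Lambda(r)\sqrt n\,2^{-n}\to0$ uniformly, the lemma follows.
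\end{proof}

\begin{theorem}\label{t:three}
Let $E\su\R^2$ be a bounded measurable set of positive measure. Then a set $rE+x$ $(r\ge1,\ x\in\R^2)$ can be reconstructed using $3$ test sets.
\end{theorem}

\begin{proof}
Let $g\in\G_1$, an index $i$ and an open disc $B$ be given. Apply Lemma~\ref{l:plane} with $u$ the identity, $\Omega=U=B$, $a=b(g_i)$ and $r_0=1$. By Lemma~\ref{l:class}(c), $g+a\phi_Ne_i\in\G_1$ for large $N$. These maps converge weak* to $g$, and $\int_Ba^2\phi_N^2\to\|\psi\|^2\int_Ba^2$. So Lemma~\ref{l:baire} applies with $\kappa=\|\psi\|^2/32$.
\end{proof}

\begin{theorem}\label{t:four}
Let $E\su\R^2$ be a bounded measurable set of positive measure. Then a set $rE+x$ $(r>0,\ x\in\R^2)$ can be reconstructed using $4$ test sets.
\end{theorem}

\begin{proof}
The map $G=(\Phi_1,\Phi_2,(\Phi_1+\Phi_2)/2)$ satisfies the assumptions of Section~\ref{s:int} and belongs to $\G(G)$. Given $g=(u,v)\in\G(G)$ and $B$, take $\Omega$, $K$ and $r_0$ from Proposition~\ref{p:small}, and define $\|\cdot\|_*$ with $a=b(v)$. By Lemma~\ref{l:plane}, the family equal to $\omega_r$ for $r<r_0$ and to $\omega_r+\|\cdot\|_*$ for $r\ge r_0$ is flexible. So Lemma~\ref{l:steps} gives a sequence $m_l$ as in Proposition~\ref{p:small}(b) with $\|m_l\|_*\to0$. By Lemma~\ref{l:baire} it remains to show that for large $l$ the maps $A_rg^l$ $(r\ge r_0)$ are injective immersions.

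We claim that if $r\ge r_0$ and $\dist(x,K)\le r$, then for every $x'$
\begin{equation}\label{e:lower}
|A_rg(x)-A_rg(x')|\ge\frac{c}{\Lambda(r)}\min\Bigl(1,\frac{|x-x'|}r\Bigr).
\end{equation}
For bounded $r$ this follows by compactness: $A_rg$ is an injective immersion into the open cube, and by Lemma~\ref{l:Phi} it approaches the boundary of the cube at infinity. For large $r$ we have $|x|\le2r$. Integrating $DA_r\Phi$ along the segment from $x$ to $x'$ and using \eqref{e:Phi} on its initial part, we get \eqref{e:lower} for $G$. By \eqref{e:decay}, the contribution of $g-G$ is at most $Cr^{-2}\min(1,|x-x'|)$, which is negligible.

The function $A_r(g^l-g)$ is supported in a ball of radius $Cr$ and has derivative at most $\|m_l\|_*/(r\Lambda(r))$. Its increments are therefore at most $C\|m_l\|_*$ times the right-hand side of \eqref{e:lower}. So for large $l$, inequality \eqref{e:lower} holds for $g^l$ with $c/2$ in place of $c$. At distance more than $r$ from $K$ we have $A_rg^l=A_rg$. This completes the proof.
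\end{proof}

\section{Open questions}

One case of the problem of homothetic copies in dimensions $d\ge2$ is left undecided.

\begin{question}
Is there a bounded measurable set $E\su\R^2$ of positive measure whose homothetic copies require $4$ test sets?
\end{question}

By Theorems~\ref{t:bv} and~\ref{t:three}, such a set must have infinite perimeter, and the obstruction must involve arbitrarily small copies. By Theorem~\ref{t:four}, no set requires more.

\begin{question}
Do $3$ test sets reconstruct a homothetic copy of a fixed union of two intervals in $\R$?
\end{question}

The proof of Theorem~\ref{t:interval} does not apply directly. It uses that removing the common part of two overlapping intervals of equal length leaves two such intervals again.

\begin{question}
How many test sets are needed to reconstruct an ellipse or a triangle in the plane?
\end{question}

The results of \cite{EKM} place the answers between $5$ and $11$, and between $6$ and $13$, respectively.

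\end{document}
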